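\documentclass[11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\DD}{\mathsf D}
\newcommand{\tA}{\tilde A}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Variance of eigenvalue crossings]{A logarithmic variance law for the eigenvalue crossings of random symmetric matrices}
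\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the number of points at which a Gaussian field of real symmetric $N\times N$ matrices over a closed surface has a repeated eigenvalue. The mean of this number is known exactly. We determine its variance: as $N\to\infty$, it is asymptotic to $\frac13\log N$ times the mean, for every surface and every non-degenerate covariance. In particular, the number of real nodes of a random symmetroid surface of degree $N$ concentrates at $\binom N2$, with variance asymptotic to $\frac16N^2\log N$.

The logarithm does not come from the fluctuations of the eigenvalues. It comes from the second Hermite component of the Kac--Rice Jacobian, to which all energy scales contribute equally. We show that the centered count is asymptotically equivalent to an explicit quadratic functional of the derivative of the field.
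\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Notations}
We use the following conventions.
\begin{enumerate}[(i)]
\item $V$ is the space of real symmetric $N\times N$ matrices, with $\langle A,B\rangle=\frac12\tr(AB)$. A standard Gaussian vector of $V$ is a GOE matrix whose off-diagonal entries have variance one.
\item A matrix $H\in V$ has eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $u_1,\dots,u_N$. We put $\lambda_{ac}=\lambda_a-\lambda_c$ and $e_a=\lambda_a/\sqrt N$. The semicircle density is $\varrho(e)=\frac1{2\pi}\sqrt{(4-e^2)_+}$.
\item For $A\in V$ we write $\tA_{ab}=u_a^TAu_b$. If $A$ is a GOE matrix independent of $H$, then so is $\tA$. If $Y$ is quadratic in such matrices, $\wick Y=Y-\E[Y\,|\,H]$.
\item $\|\cdot\|$ is the $L^2$ norm. Constants $C,c>0$ may depend on the surface and on the covariance, but never on $N$.
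\end{enumerate}

\subsection{Main result on the variance}
\subsubsection{Eigenvalue crossings}
By the rule of von Neumann and Wigner \cite{vNW}, the matrices with a repeated eigenvalue have codimension two in $V$. A generic family $H\colon M\to V$ over a closed surface therefore meets them at finitely many points. These are called \emph{crossings}, conical intersections or diabolical points. We study their number
\[
X_N=\#\{x\in M: H(x)\text{ has a repeated eigenvalue}\}.
\]

\subsubsection{Assumptions on the field}\label{sec:ass}
Let $f$ be a smooth centered Gaussian field on $M$ with covariance $C(x,y)$. We assume that
\begin{equation}\label{eq:ass}
C(x,x)=1,\qquad g=\E[df\otimes df]>0,\qquad |C(x,y)|<1\quad\text{for }x\ne y.
\end{equation}
Distances, derivatives and the area $|M|$ refer to the metric $g$. The coordinates of $H$ in an orthonormal basis of $V$ are independent copies of $f$.

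We also allow $f$ to be an odd function on a double cover of $M$. Then $H$ is defined up to sign, which does not affect $X_N$. We fix a measurable choice of this sign and of an orthonormal frame $\partial_1,\partial_2$. At each point, $H$, $A^1=\partial_1H$ and $A^2=\partial_2H$ are independent GOE matrices.

\subsubsection{Main formula}
\begin{theorem}\label{thm:main}
Under \eqref{eq:ass} we have $\E X_N=\frac{|M|}{2\pi}\binom N2$ and, as $N\to\infty$,
\[
\Var X_N\sim\frac{|M|}{12\pi}\,N^2\log N,\qquad\text{that is,}\qquad
\frac{\Var X_N}{\E X_N}\sim\frac13\log N .
\]
\end{theorem}
The formula for the mean is due to Breiding, Kozhasov and Lerario \cite{BKL}. The statement on the variance is new. By Chebyshev's inequality and the Borel--Cantelli lemma, it has the following consequence.
\begin{corollary}\label{cor:lln}
Under any coupling of the fields for different $N$, almost surely $X_N/\E X_N\to1$.
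\end{corollary}

\subsection{Reduction to a quadratic functional}
\subsubsection{The dominant term}
For a function $\psi(H,A^1,A^2)$ we set
\[
I(\psi)=\int_M\psi\big(H(x),\partial_1H(x),\partial_2H(x)\big)\,dx .
\]
Let $\LL=\langle H,\nabla\rangle-\Delta$ be the Ornstein--Uhlenbeck operator in the variable $H$. For $0<\delta\le\frac1{10}$, define
\begin{equation}\label{eq:Psi}
\ell(u)=\frac12\log\frac{1+u^2}{N^{2\delta-2}+u^2},\qquad
\Psi_\delta=\frac12\sum_{i=1}^2\sum_{a,b}\ell(e_a-e_b)\,\wick{(\tA^i_{ab})^2}.
\end{equation}
\begin{theorem}\label{thm:red}
Let $Y_\delta=\frac1{12\pi}I\big((1+\LL)\Psi_\delta\big)$. Then $\|Y_\delta\|^2\sim(1-\delta)\frac{|M|}{12\pi}N^2\log N$, and
\[
\limsup_{N\to\infty}\frac{\|X_N-\E X_N-Y_\delta\|^2}{N^2\log N}\le C\delta .
\]
\end{theorem}
The variance formula of Theorem \ref{thm:main} follows by letting $\delta\to0$. We do not prove a central limit theorem. Theorem \ref{thm:red} reduces that question to $Y_\delta$.

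\subsubsection{Outline of the proof}
Formally, $X_N$ is the integral over $M$ of $\sum_k\mu_k(H)\,|\det G_k|$. Here $\mu_k$ is a delta function on $\{\lambda_k=\lambda_{k+1}\}$, and $G_k$ is the $2\times2$ derivative of $H$ normal to this set. We expand
\begin{equation}\label{eq:exp}
|\det G|=1+h_2(G)+h_{\ge4}(G),\qquad h_2(G)=\tfrac14(|G|^2-4),
\end{equation}
where $h_{\ge4}$ collects the Hermite components of degree at least four (see Appendix \ref{app:const}).

Section \ref{sec:jet} bounds variances by a negative Sobolev norm of the integrand. In Section \ref{sec:exp} we smooth $\mu_k$ at the scale of the level spacing. We also show that the first term of \eqref{eq:exp} contributes $O(N^2)$, because the Vandermonde determinant is harmonic. In Section \ref{sec:frames} we average over the frames of larger and larger groups of eigenvectors. The cost of doubling the group is summable for $h_{\ge4}$, and is of order $N^2$ at every step for $h_2$. Section \ref{sec:var} gives the matching lower bound and concludes.

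\section{Motivations and examples}
\subsection{Benchmark example 1: nets and symmetroids}
Let $H(x)=x_1B_1+x_2B_2+x_3B_3$, where the $B_i$ are independent GOE matrices and $M=\R\mathrm P^2$, so that $|M|=2\pi$. Then $X_N$ is the number of points in which a uniform projective plane meets the discriminant. It is also the number of real nodes of the symmetroid surface
\[
\{\det(x_0\mathrm{Id}+H(x))=0\}\subset\R\mathrm P^3,
\]
see \cite{BKL,BKL2}. Theorem \ref{thm:main} gives
\[
\E X_N=\binom N2,\qquad \Var X_N\sim\tfrac16N^2\log N .
\]
\subsection{Benchmark example 2: Kostlan matrices}
If $C(x,y)=\langle x,y\rangle^d$ on $\R\mathrm P^2$, the entries of $H$ are Kostlan forms of degree $d$, and $|M|=2\pi d$. The mean is $d\binom N2$. For fixed $d$, the variance is asymptotic to $\frac d6N^2\log N$.

\subsection{Related results}
The mean number of degeneracies was studied by Berry and Wilkinson for triangular billiards \cite{BW}, and by Wilkinson and Austin for parametric random matrices \cite{WA}. The exact mean was obtained in \cite{BKL} and applied to spectrahedra in \cite{BKL2}. See \cite{DPP} for numerical experiments and \cite{Chiral} for the mean density in chiral ensembles. For nets, the sharp deterministic bound is $X_N\le\binom{N+1}3$ \cite{SSV}, which yields $\Var X_N=O(N^5)$. We know of no better variance estimate in the literature, and of no earlier law of large numbers. For Hermitian families, the fluctuations of Chern numbers, which are signed counts of degeneracies, have been studied in physics \cite{WW,GW,SWG}.

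The logarithm is reminiscent of Berry's law for nodal lengths \cite{Berry,Wig}, and we use the chaos method for level sets \cite{KL,NP}. Lemma \ref{lem:jet} is a weighted variant of the inequalities of Arcones \cite{Arc} and of Stecconi and Todino \cite{ST}, which control the $n$-th chaos by the $n$-th power of the covariance of the jet. Averages of Hermite polynomials over directions are also used in \cite{ST}. The dyadic scheme of Section \ref{sec:frames} follows the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}. Its Dirichlet form is that of the eigenvector flow of Bourgade and Yau \cite{BY}. The facts on GOE eigenvalues that we use are collected in Appendix \ref{app:goe}.

\section{Variance bounds for functionals of the jet}\label{sec:jet}
\subsection{Chaos expansions}
At one point we shall need second derivatives. By \cite[Section 12.2]{AT}, we can write $\nabla^2_{ij}H=-\delta_{ij}H+B^{ij}$, where $B$ is independent of $(H,A^1,A^2)$ at the same point. Applying Gram--Schmidt to the scalar field, we express the $B^{ij}$ as bounded linear combinations of at most three further independent GOE matrices. We let $A$ denote the list of $A^1$, $A^2$ and these matrices. The integrand $\psi=\psi_x(H,A)$ of $I(\psi)$ may now depend on $x$.

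For $\psi\in L^p$, $p>1$, let $\psi[q,m]$ be its Hermite component of degree $q$ in $H$ and $m$ in $A$. The operator $\LL$ multiplies this component by $q$. We let $\MM$ multiply it by $m$. Set
\[
\|\psi\|_{\pm1}^2=\sum_{q,m}(1+q)^{\pm1}\|\psi[q,m]\|^2,\qquad
\|\psi\|_*^2=\sum_{q,m}\frac{(1+m)^{5/4}}{1+q+m}\|\psi[q,m]\|^2 .
\]
Then $\|F\|_1^2=\E F^2+\E|\nabla F|^2$, where the gradient is taken in $H$. Moreover,
\begin{equation}\label{eq:dual}
\|\psi\|_{-1}=\sup_{F\text{ polynomial}}\frac{\E[\psi F]}{\|F\|_1},\qquad
\|\psi\|_*\le\|(1+\MM)^{5/8}\psi\|_{-1}.
\end{equation}

\subsection{Covariance bound}
\begin{lemma}\label{lem:jet}
If $\psi_x$ is bounded in $L^p$ for some $p>1$, then $\|I(\psi)\|^2\le C\int_M\|\psi_x\|_*^2\,dx$.
\end{lemma}
\begin{proof}
Suppose first that $\psi_x$ has total degree $n$, and degree at most $m$ in $A$. Let $\mathsf C$ be the cross-covariance of the standard scalar vectors $(f,\partial_1f,\partial_2f,\dots)$ at $x$ and $y$. Put $\tau=1-\frac1{m+2}$ and $\mathsf B=\mathrm{diag}(1,\tau,\dots,\tau)$. As a symmetric tensor, $\psi_x=\mathsf B^{\otimes n}\psi'_x$ with $\|\psi'_x\|\le C\|\psi_x\|$. Hence the covariance of the integrands at $x$ and $y$ is at most
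\[
C\,\|\mathsf{BCB}\|_{\rm op}^n\,\|\psi_x\|\,\|\psi_y\|.
\]

The lines spanned by $f(x)$ and $f(y)$ in $L^2$ form an angle $\vartheta\ge c\,\mathrm{dist}(x,y)$, by \eqref{eq:ass}. Let $v,v'$ be unit vectors. By the triangle inequality for angles, either one of them forms an angle at least $\vartheta/3$ with the first axis, or the Gaussian variables defined by $\mathsf Bv$ and $\mathsf Bv'$ span lines at an angle at least $\vartheta/3$. In both cases $|\langle\mathsf Bv,\mathsf{CB}v'\rangle|\le1-c\vartheta^2/(m+1)$. Integrating and using Schur's test, we get
\[
\|I(\psi)\|^2\le C\,\frac{m+1}{n+1}\int_M\|\psi_x\|^2dx .
\]
Different total degrees give orthogonal random variables. For general $\psi$, split $m$ into dyadic ranges and sum by Cauchy--Schwarz, using $\frac54>1$. A variable in $L^p$ with square-summable chaos components belongs to $L^2$, and the lemma follows.
\end{proof}

\subsection{Exact asymptotics for quadratic functionals}
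Let $T(H)$ be a symmetric operator on $V$, which is even, smooth and bounded with its derivatives as a function of $H$. Define
\[
\psi^\circ(H,B)=\langle B,TB\rangle-\tr T,\qquad t(H,B)=\langle H,TB\rangle-\mathrm{div}_H(TB),
\]
and $\Psi=\psi^\circ(H,A^1)+\psi^\circ(H,A^2)$.
\begin{lemma}\label{lem:exact}
If $\|\Psi\|+\|t\|=o(\|\Psi\|_1)$ as $N\to\infty$, then $\|I((1+\LL)\Psi)\|^2\sim2\pi|M|\,\|\Psi\|_1^2$.
\end{lemma}
\begin{proof}
Identify the component $\psi^\circ[q,2]$ with its Wick symbol $P_q(v,b)$, a polynomial of bidegree $(q,2)$ on $V\times V$. The operator $\mathsf E=\langle v,\nabla_b\rangle$ sends the symbol of $\psi^\circ$ to that of $2t$. Together with its adjoint, $\mathsf E$ generates a representation of $\mathfrak{sl}_2$. Thus, in bidegree $(q,2)$, the eigenvalues of $\mathsf E^*\mathsf E$ are among $0$, $q$ and $2q+2$. Projecting every $P_q$ on $\ker\mathsf E$ therefore changes $\Psi$ by at most $C\|t\|$ in the norm $\|\cdot\|_1$. By Lemma \ref{lem:jet}, we may assume that $\mathsf EP_q=0$. This means that $P_q(v,b+sv)=P_q(v,b)$ for all $s$, and it forces $P_q=0$ for $q<2$.

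For $\kappa\neq0$, this invariance gives
\[
P_q(\kappa v+\beta b,\ \gamma v+\delta b)=P_q\big(\kappa v+\beta b,\ (\delta-\beta\gamma/\kappa)b\big).
\]
The part of bidegree $(q,2)$ of the right side is $\kappa^{q-2}(\kappa\delta-\beta\gamma)^2P_q$. Apply this to the cross-covariance of $(f,\partial_if)(x)$ and $(f,\partial_jf)(y)$. We obtain $\|I(\Psi[q,2])\|^2=c_q\|\Psi[q,2]\|^2$, where
\[
c_q=\frac12\iint C^{q-2}\sum_{i,j}\big(C\,\partial_{x_i}\partial_{y_j}C-\partial_{x_i}C\,\partial_{y_j}C\big)^2\,dx\,dy .
\]
Only even $q$ occur. Near the diagonal the sum tends to $2$, and $1-|C|\sim\frac12\mathrm{dist}^2$. Hence $qc_q\to2\pi|M|$. Bounded values of $q$ contribute $O(\|\Psi\|^2)$, which is negligible.
\end{proof}

\section{The expansion of the number of crossings}\label{sec:exp}
\subsection{Spectral coordinates}
The GOE eigenvalues have density proportional to $\cV e^{-\sum\lambda_a^2/4}$, where $\cV=\prod_{a<c}\lambda_{ca}$. The eigenvectors form an independent Haar frame. Let $\DD_{ac}$ generate the rotation of $(u_a,u_c)$, so that $\DD_{ac}u_a=u_c$ and $\DD_{ac}u_c=-u_a$. Then
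\begin{equation}\label{eq:grad}
|\nabla F|^2=2\sum_a(\partial_{\lambda_a}F)^2+\sum_{a<c}\frac{(\DD_{ac}F)^2}{\lambda_{ac}^2}.
\end{equation}
For $1\le k<N$ put $r_k=\frac12(\lambda_{k+1}-\lambda_k)$ and $\bar\lambda_k=\frac12(\lambda_k+\lambda_{k+1})$. With sums over $c\notin\{k,k+1\}$, define
\[
\Lambda_k^2=N+\sum_c\frac1{(\lambda_c-\bar\lambda_k)^2},\qquad U_k=1+2\sum_c\frac1{\lambda_{ck}\lambda_{c,k+1}} .
\]
The two coordinates normal to $\{\lambda_k=\lambda_{k+1}\}$ are
\[
z_k^1(A)=\tfrac12(\tA_{k+1,k+1}-\tA_{kk}),\qquad z_k^2(A)=\tA_{k,k+1}.
\]
Let $G_k$ be the $2\times2$ matrix with rows $G_k^s=(z_k^s(A^1),z_k^s(A^2))$, $s=1,2$, and let $J_k=\det G_k$. Given $H$, the matrix $G_k$ is standard Gaussian. Rotating $(u_k,u_{k+1})$ multiplies $G_k$ on the left by a rotation. Throughout, $h$ denotes a function of a $2\times2$ matrix that is invariant under left multiplication by $O(2)$. We write $\|h\|_{(s)}=\|(1+\MM)^{s/2}h\|$.

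\subsection{Smoothing the delta function}
Let $\mathcal G_k$ be the $\sigma$-algebra generated by $A$, the eigenvectors, $\bar\lambda_k$ and the other eigenvalues. Given $\mathcal G_k$, the variable $r_k$ has density
\[
2\pi m_k\,r\,\Xi_k(r),\qquad \Xi_k(r)=e^{-r^2/2}\prod_c\Big(1-\frac{r^2}{(\lambda_c-\bar\lambda_k)^2}\Big),
\]
on $0<r<\min_c|\lambda_c-\bar\lambda_k|$. Here $m_k$ is a normalization depending only on the eigenvalues in $\mathcal G_k$. Note that $\Xi_k'=-rU_k\Xi_k$, and that $\Xi_k$ vanishes at the right endpoint. Define $\mu_k(F)=\E[m_kF|_{r_k=0}]$.

The derivative $\partial_{r_k}$ is taken along the unit vector $u_{k+1}u_{k+1}^T-u_ku_k^T$. These vectors are orthonormal for non-consecutive $k$. Hence
\begin{equation}\label{eq:bessel}
\sum_k(\partial_{r_k}F)^2\le2|\nabla F|^2,\qquad\sum_k(\partial_{r_k}^2F)^2\le2|\nabla^2F|^2 .
\end{equation}

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi_\e(r)=\chi(r/\e)$ and $p_\e(r)=-\chi_\e'(r)/(2\pi r)$. For a $\mathcal G_k$-measurable scale $\e$, define
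\[
w_k^\e=p_\e(r_k)+\frac{\chi_\e(r_k)U_k}{2\pi},\qquad \phi_h^\e=\sum_kw_k^\e\,h(G_k).
\]
Integration by parts in $r_k$ gives, for polynomials $F$,
\begin{equation}\label{eq:radial}
\E[w_k^\e h(G_k)F]-\mu_k(h(G_k)F)=\E\Big[\frac{\chi_\e(r_k)}{2\pi r_k}\,h(G_k)\,\partial_{r_k}F\Big].
\end{equation}

Now fix $0<\alpha\le\frac14$. When the superscript is omitted, $w_k$ and $\phi_h$ refer to the scales
\[
\e_k=\min\Big(\frac\alpha{\sqrt N},\frac1{4\Lambda_k}\Big).
\]
On $\{r_k\le\e_k\}$ we have $U_k\le C\Lambda_k^2$. In particular, $0\le w_k\le C_\alpha\Lambda_k^2$.

\subsection{The component of degree zero}
\begin{lemma}\label{lem:zero}
We have $\sum_k\E w_k=\sum_k\E m_k=\frac1{2\pi}\binom N2$, and $\big\|\sum_kw_k-\frac1{2\pi}\binom N2\big\|_{-1}\le C_\alpha N$.
\end{lemma}
\begin{proof}
The polynomial $\cV$ is harmonic and homogeneous of degree $\binom N2$. Green's formula on $\{\lambda_1<\dots<\lambda_N\}$ therefore gives
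\[
\E\langle\nabla\log\cV,\nabla F\rangle=\binom N2\E F-2\pi\sum_k\mu_k(F).
\]
Write $\chi_k=\chi_{\e_k}(r_k)$. Combining this with \eqref{eq:radial}, we find
\[
\E\Big[\Big(2\pi\sum_kw_k-\binom N2\Big)F\Big]=-\E\langle Z,\nabla F\rangle,\qquad Z=\nabla\log\cV-\sum_k\frac{\chi_k}{r_k}\nabla r_k .
\]
Taking $F=1$ proves the first claim.

If $\chi_k\neq0$, then $r_k\le\frac23r_{k\pm1}$. So $\chi_k\chi_{k+1}=0$. We also have
\[
|\nabla\log\cV|^2=4\sum_{a<c}\lambda_{ac}^{-2},\qquad\partial_{r_k}\log\cV=r_k^{-1}-r_k(U_k-1).
\]
Therefore
\[
|Z|^2=4\sum_{c\ge a+2}\lambda_{ac}^{-2}+\sum_k\frac{(1-\chi_k)^2}{r_k^2}+2\sum_k\chi_k(U_k-1)\le C_\alpha\sum_k\Lambda_k^2 .
\]
The expectation is at most $C_\alpha N^2$ by Corollary \ref{cor:mom}.
\end{proof}

\subsection{Changing the scale}
\begin{lemma}\label{lem:scale}
Let $Q\ge N$, $\e=Q^{-1/2}$ and $\e'_k=\min(\e,1/(4\Lambda_k))$. Then
\[
\|\phi_h^\e-\phi_h\|_{-1}+\|\phi_h^{\e'}-\phi_h\|_{-1}\le C_\alpha\|h\|\,N\sqrt{1+\log(Q/N)} .
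\]
Moreover, for every polynomial $F$ of degree at most $Q$,
\[
\Big|\sum_k\mu_k(h(G_k)F)-\E[\phi_h^{\e'}F]\Big|\le C\|h\|\,N\|F\|_1 .
\]
\end{lemma}
\begin{proof}
Subtract two instances of \eqref{eq:radial}. The difference of the cutoffs is supported where
\[
\tfrac12\min\big(\alpha Q^{-1/2},1/(4\Lambda_k)\big)\le r_k\le N^{-1/2}.
\]
By Corollary \ref{cor:mom}, the expectation of $\sum_kr_k^{-2}$ over this region is at most $C_\alpha N^2(1+\log(Q/N))$. Cauchy--Schwarz and \eqref{eq:bessel} give the first claim.

For the second claim, note that $|v(r)-v(r')|^2\le|\log(r/r')|\int_0^R(v')^2\rho\,d\rho$ on $(0,R)$. This implies
\[
\int_0^R|v|\,dr\le C\Big(\int_0^R\big(v^2+R^2(v')^2\big)\,r\,dr\Big)^{1/2}.
\]
Apply this to $v=\partial_{r_k}F$ with $R=\e_k'$. On this interval $\frac12\le\Xi_k\le1$. So the sum over $k$ of the right sides of \eqref{eq:radial} is at most
\[
C\|h\|\Big(\sum_k\E m_k\Big)^{1/2}\Big(\E|\nabla F|^2+Q^{-1}\E|\nabla^2F|^2\Big)^{1/2}.
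\]
We conclude by Lemma \ref{lem:zero} and the inequality $\E|\nabla^2F|^2\le Q\,\E|\nabla F|^2$.
\end{proof}

\subsection{A Stokes formula}
Lemma \ref{lem:scale} controls the chaoses of low order. For those of high order we use the topological nature of the count.

The degenerate matrices with more than one coincidence have codimension at least four. By Bulinskaya's lemma \cite[Chapter 6]{AW}, almost surely there are finitely many crossings, each involves a single pair $(k,k+1)$, and $J_k\ne0$ there. For an odd function $\sigma$ with $\|\sigma\|_{C^3}<\infty$, put
\[
X^\sigma=\sum_{\text{crossings}}\sgn(J_k)\,\sigma(J_k),\qquad h(G)=\det G\cdot\sigma(\det G).
\]
\begin{lemma}\label{lem:stokes}
For deterministic $\e\le N^{-1/2}$, we have $X^\sigma=I(\phi_h^\e+R^\e)$. Here $\E[R^\e|H]=0$, and $R^\e\to0$ in $L^{3/2}$ as $\e\to0$. If $Q\ge N$ and $\tau>0$, the part of $R^\e$ of total degree greater than $Q$ satisfies
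\begin{equation}\label{eq:rem}
\|(R^\e)^{>Q}\|_*^2\le C_\tau\|\sigma\|_{C^3}^2\,N^3Q^{\tau-1}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the identity.} Fix $k$ and drop it from the notation. Regard the rows of $G$ as one-forms on $M$. Then $dr=G^1$ and $\theta:=\langle u_k,du_{k+1}\rangle=G^2/(2r)$. Consider
\[
\beta=\tfrac1\pi\,\chi_\e(r)\,\sigma(J)\,\theta .
\]
This form does not depend on the signs of the eigenvectors, and it changes sign with the orientation. Thus $d\beta$ is a density. If $H$ is defined only up to sign, we argue on the double cover.

Near a crossing of the levels $k,k+1$, write the traceless part of $H$ in a smooth frame of their spectral plane. This gives a map $\zeta$ to $\R^2$ with $|\zeta|=r$, whose Jacobian at the crossing is $J$. The form $2\theta-d\arg\zeta$ is smooth. So the integral of $\beta$ over a small circle tends to $\sgn(J)\sigma(J)$. Near the other crossings $\beta$ is bounded. By Stokes' theorem, $X^\sigma=-\sum_k\int_Md\beta_k$, and
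\begin{equation}\label{eq:dbeta}
-d\beta=p_\e(r)h(G)-\frac{\chi_\e(r)}{2\pi r}\sigma'(J)\,dJ\wedge G^2-\frac{\chi_\e(r)}\pi\sigma(J)\,d\theta .
\end{equation}

From $\partial_ju_a=\sum_{c\ne a}\tA^j_{ca}u_c/\lambda_{ac}$ we obtain
\[
d\theta=\sum_{c\ne k,k+1}\frac{\tA^1_{ck}\tA^2_{c,k+1}-\tA^2_{ck}\tA^1_{c,k+1}}{\lambda_{ck}\lambda_{c,k+1}} .
\]
Rotations within the spectral plane do not change $J$. In computing $dJ$, we may therefore replace $\partial_jG^s_i$ by $z^s$ applied to the $2\times2$ block
\[
\widetilde{(\nabla^2_{ij}H)}_{ab}+\sum_{c\ne k,k+1}\Big(\frac{\tA^j_{ca}\tA^i_{cb}}{\lambda_{ac}}+\frac{\tA^i_{ca}\tA^j_{cb}}{\lambda_{bc}}\Big),\qquad a,b\in\{k,k+1\}.
\]
Given $H$ and $G$, the mean of this quantity is $-rU\delta_{ij}$ for $s=1$, and zero for $s=2$. The mean contributes $\frac{\chi_\e U}{2\pi}\sigma'(J)|G^2|^2$ to \eqref{eq:dbeta}. Gaussian integration by parts in $G^1$ gives $\E[\sigma'(J)|G^2|^2]=\E h$.

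Let $d_{kc}$ be the distance from $\lambda_c$ to $\{\lambda_k,\lambda_{k+1}\}$. We have shown that $R^\e=\sum_k(-d\beta_k-w_k^\e h(G_k))$ is a bounded number of sums of the following three types:
\[
\sum_k\chi_\e(r_k)U_k\,b(G_k),\qquad
\sum_k\frac{\chi_\e(r_k)}{r_k}\,b(G_k)\,z_k^s(B^{ij}),\qquad
\sum_{k,c}\kappa_{kc}\,b(G_k)\,\wick{\tA^i_{ca}\tA^j_{ca'}} .
\]
Here $a,a'\in\{k,k+1\}$, $c\notin\{k,k+1\}$, and $\kappa_{kc}$ is a function of the eigenvalues with $|\kappa_{kc}|\le C\chi_\e(r_k)/(r_kd_{kc})$. In all cases $\|b\|_{(2)}\le C\|\sigma\|_{C^3}$. In the first type, $\E b=0$.

\emph{Step 2: the estimate.} Condition on $H$. Each term is centered, and is orthogonal to all but a bounded number of the other terms of its sum. For the first two types, this is because non-consecutive $k$ involve disjoint entries. A term of the third type is centered in the entries $(c,k),(c,k+1)$, so it is orthogonal to every term that involves neither of them. The operator $1+\MM$ preserves the three types. Hence
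\[
\E\big[|(1+\MM)R^\e|^2\,\big|\,H\big]\le C\|\sigma\|_{C^3}^2\,\Sigma,\qquad
\Sigma=\sum_{k:\,r_k\le N^{-1/2}}\Big(U_k^2+\frac1{r_k^2}+\sum_c\frac1{r_k^2d_{kc}^2}\Big).
\]
Let $\gamma=\min(1,2r_1,\dots,2r_{N-1})$. Corollary \ref{cor:mom} gives $\E[\Sigma\gamma^\tau]\le C_\tau N^3$ for every $\tau>0$, and $\E\gamma^{-1}<\infty$. By H\"older's inequality, $\phi_h^\e$ and $R^\e$ belong to $L^{3/2}$. By dominated convergence, $R^\e\to0$ in that space.

Split $R^\e$ according to whether $\gamma\ge Q^{-12}$. Where this holds, $\E|(1+\MM)R^\e|^2$ is at most $C_\tau\|\sigma\|_{C^3}^2N^3Q^{12\tau}$, and the restriction to degrees above $Q$ gains a factor $Q^{-1}$ in $\|\cdot\|_*^2$. For the other part, Lemma \ref{lem:hardy} and \eqref{eq:dual} give the bound
\[
C\|\sigma\|_{C^3}^2N^{5/2}\,\E[\Sigma\gamma\,\one_{\gamma<Q^{-12}}]\le C\|\sigma\|_{C^3}^2N^{11/2}Q^{-6}.
\]
Renaming $\tau$, we obtain \eqref{eq:rem}.
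\end{proof}

\subsection{Reduction to the smoothed density}
\begin{proposition}\label{prop:uv}
We have $\E X_N=\frac{|M|}{2\pi}\binom N2$. For every fixed $\alpha$,
\[
\|X_N-I(\phi_{|\det|})\|^2=o(N^2\log N).
\]
\end{proposition}
\begin{proof}
Let $\sigma$ and $h$ be as in Lemma \ref{lem:stokes}, and let $Q\ge N$. We estimate $X^\sigma-I(\phi_h)$ by Lemma \ref{lem:jet}, treating two ranges of chaoses separately.

For chaoses of order at most $Q$, let $\e\to0$ in Lemma \ref{lem:stokes}. By \eqref{eq:radial}, the corresponding Hermite components of the integrand converge to those of $F\mapsto\sum_k\mu_k(h(G_k)F)$. We then use both claims of Lemma \ref{lem:scale}, with $(1+\MM)^{5/8}h$ in place of $h$. For chaoses of order greater than $Q$, take $\e=Q^{-1/2}$, and use \eqref{eq:rem} and the first claim of Lemma \ref{lem:scale}. The result is
\begin{equation}\label{eq:uv}
\|X^\sigma-I(\phi_h)\|\le C_\alpha\|h\|_{(5/4)}N\sqrt{1+\log(Q/N)}+C_\tau\|\sigma\|_{C^3}N^{3/2}Q^{(\tau-1)/2}.
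\end{equation}

Let $\sigma_0$ be smooth, odd and non-decreasing, with $\sigma_0(t)=1$ for $t\ge1$. Put $\sigma_j(t)=\sigma_0(2^jt)-\sigma_0(2^{j-1}t)$ for $j\ge1$, and let $h^{(j)}$ be the function associated with $\sigma_j$. Then $X_N=\sum_jX^{\sigma_j}$, with non-negative terms, and $|\det|=\sum_jh^{(j)}$. Lemmas \ref{lem:zero} and \ref{lem:stokes} give the mean, since $\E|\det G|=1$.

Conditioning on one row shows that $\E[(1+|G|^4)\one_{|\det G|\le t}]\le Ct$. It follows that $\|h^{(j)}\|^2\le C2^{-3j}$ and $\|h^{(j)}\|_{(2)}^2\le C2^j$. By interpolation, $\|h^{(j)}\|_{(5/4)}\le C2^{-j/4}$. Also, $\|\sigma_j\|_{C^3}\le C2^{3j}$.

Fix $0<\delta\le\frac1{10}$. Apply \eqref{eq:uv} to $\sigma_j$ with $Q=N^{1+\delta}2^{10j}$ and $\tau=\delta/2$, and sum over $j$. We get
\[
\|X_N-I(\phi_{|\det|})\|\le C_\alpha N\sqrt{\delta\log N}+C_{\alpha,\delta}N .
\]
Since $\delta$ is arbitrary, the proposition follows.
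\end{proof}

\section{Averaging over frames}\label{sec:frames}
Let $\Omega$ be the rigidity event \ref{it:rig} of Appendix \ref{app:goe}, with a small exponent $\e_0\le\frac1{100}$. By Corollary \ref{cor:mom} and H\"older's inequality, multiplying the weights $w_k$ by $\one_\Omega$ changes $\phi_h$ by $o(\|h\|)$ in $L^2$. We do so throughout this section. We write $\|\cdot\|_\lambda$ for the $L^2$ norm conditional on the eigenvalues.

\subsection{Two inequalities for a block}
Let $S$ be a set of $n\ge2$ indices. Let $\Pi_S$ denote the average over all orthonormal frames of $\mathrm{span}(u_a:a\in S)$, with the eigenvalues and $A$ fixed. The operator $-\sum_{a<c}\DD_{ac}^2$ has spectral gap $n-1$ on $SO(n)$, and our functions do not depend on the signs of the eigenvectors. Hence, if $\Pi_S\xi=0$,
\begin{equation}\label{eq:poinc}
\big|\E[\xi F\,|\,\lambda]\big|^2\le\frac{\|\xi\|_\lambda^2}{n-1}\sum_{a<c\in S}\|\DD_{ac}F\|_\lambda^2 .
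\end{equation}

Suppose that $k,k+1\in S$. Then $\Pi_Sh(G_k)$ does not depend on $k$, and we denote it by $\Pi_Sh$. If $h$ has no Hermite component of degree less than $m\in\{2,4\}$, then
\begin{equation}\label{eq:mehler}
\|\Pi_Sh\|_\lambda^2\le Cn^{-m}\|h\|^2 .
\end{equation}
Indeed, the left side equals $\E[h(G)h(G')]$, where $G$ and $G'$ are computed in two independent frames. Given the frames, $G$ and $G'$ are jointly Gaussian. Their cross-covariance has norm at most $\|O\|_{\rm op}^2$, where $O$ is a $2\times2$ corner of a Haar matrix of size $n$. So the left side is at most $\|h\|^2\,\E\|O\|_{\rm op}^{2m}$.

\subsection{The dyadic bound}
Put $\eta_j=2^j/N$ for $0\le j\le j_*$, where $j_*$ is the largest index with $\eta_j\le\eta_*$, the constant of \ref{it:law}. A \emph{cell} of level $j$ is an interval $\cC=[i\eta_j,(i+1)\eta_j)$. Its \emph{block} $S_\cC$ is the set of indices $a$ for which $e_a$ lies in the closed concentric interval $3\cC$. Set
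\[
n_\cC=|S_\cC|,\qquad\varrho_\cC=\big(\eta_j+\mathrm{dist}(\cC,\{\pm2\})\big)^{1/2}.
\]

Consider weights $v_k\ge0$ that depend only on the eigenvalues, and vanish off $\Omega$ and when $e_{k+1}-e_k>1/N$. Assume that, for some $\Theta$ and all intervals $\mathcal J$,
\begin{equation}\label{eq:weights}
\E\sum_{k:\,e_k\in\mathcal J}v_k^{12/5}\le\Theta^{12/5}N^{17/5}|\mathcal J| .
\end{equation}
By Corollary \ref{cor:mom}, the weights $w_k$ satisfy this with $\Theta=C_\alpha$. Define
\[
\psi=\sum_kv_kh(G_k),\qquad\omega_\cC=\sum_{k:\,e_k\in\cC}v_k,\qquad\psi_j=\sum_{\cC\text{ of level }j}\omega_\cC\,\Pi_{S_\cC}h .
\]
\begin{lemma}\label{lem:dyadic}
Let $m$ be as in \eqref{eq:mehler}, and put $K=C\Theta^2\|h\|^2N^2$.
\begin{enumerate}[(a)]
\item If $m=4$, then $\|\psi\|_{-1}^2\le K$.
\item If $m=2$, then $\|\psi-\psi_j\|_{-1}^2\le K(1+j)$ and $\|\psi\|_{-1}^2\le K\log N$.
\item If $m=2$ and $v_k=0$ whenever $|e_k|\le2-\kappa$, then $\|\psi\|_{-1}^2\le K(1+\kappa^{1/24}\log N)$.
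\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi_j-\psi_{j+1}=\sum_\cC\omega_\cC(1-\Pi_{S_{\hat\cC}})\Pi_{S_\cC}h$, where $\hat\cC$ is the parent of $\cC$. Apply \eqref{eq:poinc} and \eqref{eq:mehler} to each term. For fixed $a\ne c$,
\[
\sum_j\sum_{\cC\text{ of level }j}\frac{\one\{a,c\in S_{\hat\cC}\}}{N\eta_j^2}\le\frac C{\lambda_{ac}^2}.
\]
Treat $\psi-\psi_0$ in the same way, without \eqref{eq:mehler}. Cauchy--Schwarz and \eqref{eq:grad} then give
\[
\|\psi-\psi_J\|_{-1}^2\le C\|h\|^2\Big(\frac1N\E\sum_kv_k^2+\sum_{j<J}K_j\Big),\qquad
K_j=N\eta_j^2\sum_\cC\E\big[\omega_\cC^2\,n_\cC^{-1-m}\big].
\]
By H\"older's inequality, $\E\sum v_k^2\le C\Theta^2N^3$.

Put $\beta=(m-2)/24$ and $s=\frac{11}6+\beta\le\frac{23}{12}$. Suppose that $\cC$ is within distance $\eta_j/2$ of $[-2,2]$. We have $\omega_\cC^2\le n_\cC^{7/6}(\sum v_k^{12/5})^{5/6}$. By H\"older's inequality, \eqref{eq:weights} and Lemma \ref{lem:count}, the contribution of $\cC$ to $K_j$ is at most
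\[
CN\eta_j^2\cdot\Theta^2N^2(N\eta_j)^{5/6}\cdot(N\eta_j\varrho_\cC)^{-s}\le C\Theta^2N^2\,2^{-\beta j}\,\eta_j\varrho_\cC^{-23/12}.
\]
The sum of $\eta_j\varrho_\cC^{-23/12}$ over these cells is bounded. In case (c), the sum over the cells that can carry weight is at most $C(\kappa+\eta_j)^{1/24}$.

On $\Omega$, the remaining cells carry weight only if $\eta_j\le2N^{-2/3+\e_0}$. Moreover, at most $N^{\e_0}$ of the $e_k$ lie beyond each edge. By \eqref{eq:weights} and H\"older's inequality, these cells contribute at most
\[
N\eta_j^2\,\E\sum_{|e_k|>2}v_k^2\le C\Theta^2N^{2-1/18+3\e_0},
\]
which is negligible even after summation over $j$.

Finally, there are boundedly many relevant cells of level $j_*$, and they have $n_\cC\ge cN$ on $\Omega$. So \eqref{eq:mehler} gives $\|\psi_{j_*}\|^2\le K$. Summing over $j$ proves the three claims.
\end{proof}

\subsection{The sharp bound for the quadratic component}
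We need a one-dimensional capacity inequality. For $R>2$, let
\[
\mathcal S=\{t\in\R:R^{-1}\le|t|\le R,\ |t-1|\ge R^{-1}\},\qquad s_R=\int_{\mathcal S}\frac{\log^2|t|}{(1-t)^2}\,dt .
\]
Then $s_R\to\pi^2$ as $R\to\infty$.
\begin{lemma}\label{lem:cap}
There are probability densities $\pi_D$, supported in $\{D/R\le|x|\le RD\}$ and bounded by $C_R/D$, such that for $D_0<D_1$
\[
\Big|\int u\,(\pi_{D_0}-\pi_{D_1})\Big|^2\le\frac{\log(D_1/D_0)}{2s_R}\iint_{D_0\le|x|\le D_1,\ y/x\in\mathcal S}\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy .
\]
\end{lemma}
\begin{proof}
Let $a_t(D)$ be the average of $u$, for the measure $dx/|x|$, over the set where $|x|$ lies between $D$ and $|t|D$. Then
\[
\int_{D_0\le|x|\le D_1}\big(u(x)-u(tx)\big)\frac{dx}{|x|}=2\log|t|\,\big(a_t(D_0)-a_t(D_1)\big).
\]
Integrate against $(1-t)^{-2}\log|t|\,dt$ over $\mathcal S$. The right side becomes $2s_R\int u(\pi_{D_0}-\pi_{D_1})$, which defines $\pi_D$. Apply Cauchy--Schwarz to the left side, and substitute $y=tx$.
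\end{proof}

\begin{proposition}\label{prop:sharp}
We have
\[
\limsup_{\alpha\to0}\,\limsup_{N\to\infty}\frac{\|\phi_{h_2}\|_{-1}^2}{N^2\log N}\le\frac1{24\pi^2}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reductions.} Let $p=p_{\alpha/\sqrt N}$, and write
\[
w_k=p(r_k)\one\{\e_k=\alpha/\sqrt N\}+w_k' .
\]
Then $0\le w_k'\le C\Lambda_k^2\one\{r_k\le\alpha/\sqrt N\}$. By Corollary \ref{cor:mom} and H\"older's inequality, the $w_k'$ satisfy \eqref{eq:weights} with a constant $\Theta$ that tends to zero with $\alpha$. By Lemma \ref{lem:dyadic}(b), we may discard them.

Fix $\alpha$, small $\kappa,\delta>0$ and a large $R$, and take $\e_0=\delta/10$. We shall let $N\to\infty$ first, and then $\delta,\kappa\to0$ and $R\to\infty$. By Lemma \ref{lem:dyadic}(c), we may discard the indices with $|e_k|>2-\kappa$. The remaining weights satisfy $v_k\le p(r_k)\le C_\alpha N$. By Lemma \ref{lem:dyadic}(b), we may replace $\psi$ by $\psi_j$, where $\eta:=\eta_j\asymp N^{\delta-1}$.

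\emph{Step 2: passing to single entries.} Let $Y_{ab}=\sum_i\wick{(\tA^i_{ab})^2}$. For $e_b\in\cC$, put
\[
\bar v_b=\omega_\cC/\#\{a:e_a\in\cC\}\le C_\alpha N .
\]
Let $D_0=N^\delta$, let $[x]$ be the integer nearest to $x$, and define
\[
\psi'=\frac12\sum_b\bar v_b\int Y_{b+[x],b}\,\pi_{D_0}(x)\,dx .
\]
For any block $S$ containing $a\ne b$, we have $\Pi_Sh_2=\frac12\Pi_SY_{ab}$. On $\Omega$, the indices involved in the part of $\psi_j-\psi'$ that belongs to $\cC$ lie in a block of $\asymp N\eta$ eigenvalues and of diameter $O(\sqrt N\eta)$. These blocks have bounded overlap. That part is annihilated by the average over its block, and has conditional norm $O(\omega_\cC/(N\eta))=O(N)$. Thus \eqref{eq:poinc} gives
\[
\|\psi_j-\psi'\|_{-1}^2=O\big(\eta^{-1}\cdot N^2\cdot N\eta^2/(N\eta)\big)=O(N^2).
\]
Here and below, implicit constants may depend on $\alpha,\kappa,R$.

\emph{Step 3: capacity.} For a polynomial $F$, put $F_{ab}=\E[FY_{ab}\,|\,\lambda]$. If $a,b,c$ are distinct, then
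\[
\DD_{ac}\sum_i\tA^i_{ab}\tA^i_{cb}=Y_{cb}-Y_{ab}.
\]
As $b$ varies, the functions $\sum_i\tA^i_{ab}\tA^i_{cb}$ are orthogonal, with squared norm $2$. Integration by parts and Bessel's inequality give $\sum_{b\ne a,c}(F_{ab}-F_{cb})^2\le2\|\DD_{ac}F\|_\lambda^2$. Hence
\begin{equation}\label{eq:dir}
\E\sum_{a,b,c\text{ distinct}}\frac{(F_{ab}-F_{cb})^2}{\lambda_{ac}^2}\le4\,\E|\nabla F|^2 .
\end{equation}

Take $D_1=\kappa'N$, with $\kappa'=\kappa'(\kappa,R)$ small, and apply Lemma \ref{lem:cap} to $u(x)=F_{b+[x],b}$. The indices $a=b+[x]$ and $c=b+[y]$ that occur satisfy $|a-c|\ge D_0/(2R)$. So rigidity gives, for large $N$,
\[
(x-y)^{-2}\le\frac{1+\kappa}{N\varrho(e_b)^2\lambda_{ac}^2}.
\]
The $Y_{ab}$ with $a<b$ are orthogonal, so the terms with $\pi_{D_1}$ contribute $O(N\|F\|)$ in total. By Cauchy--Schwarz and \eqref{eq:dir},
\begin{equation}\label{eq:capbound}
\|\psi'\|_{-1}\le\Big(\frac{(1+\kappa)\log N}{2s_R}\;\E\sum_b\frac{\bar v_b^2}{N\varrho(e_b)^2}\Big)^{1/2}+O(N).
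\end{equation}

\emph{Step 4: the local density of crossings.} For fixed $t\ge1$, let
\[
Z(e)=\sum_{a<c}p(\lambda_{ca}/2)\,\one\{e\le e_a<e+t/N\}.
\]
Then $\omega_\cC\le\frac Nt\int Z(e)\,de$, where the integral is over $\cC$ extended by $t/N$ to the left. On $\Omega$, the cell $\cC$ contains $(1+o(1))N\eta\varrho(e)$ eigenvalues, for any $e\in\cC$. By Cauchy--Schwarz,
\[
\E\sum_b\frac{\bar v_b^2}{N\varrho(e_b)^2}\le(1+o(1))\int_{|e|\le2-\kappa/2}\frac{\E Z(e)^2}{t^2\varrho(e)^3}\,de .
\]
Lemma \ref{lem:corr} bounds $\E Z(e)^2/(Nt)^2$ uniformly. By \ref{it:sine} and the identity $\int_0^\infty rp(r)\,dr=\frac1{2\pi}$,
\[
\lim_{t\to\infty}\lim_{N\to\infty}\frac{\E Z(e)^2}{(Nt)^2}=\Big(\frac\pi3\varrho(e)^3\big(1+O(\alpha^2)\big)\Big)^2,
\]
with an absolute implicit constant. By dominated convergence, the expectation in \eqref{eq:capbound} is at most
\[
\big(1+O(\alpha^2)+o(1)\big)\frac{\pi^2}9N^2\int\varrho^3=\big(1+O(\alpha^2)+o(1)\big)\frac{N^2}{12}.
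\]
Since $s_R\to\pi^2$, this proves the proposition.
\end{proof}

\section{The variance of the number of crossings}\label{sec:var}
\subsection{The test function}
Recall \eqref{eq:Psi}. Put $\eta=N^{\delta-1}$, $L=\ell(0)=(1-\delta)\log N$ and $\ell_{ab}=\ell(e_a-e_b)$. The function $\Psi_\delta$ has the form considered in Lemma \ref{lem:exact}, with $\widetilde{(TB)}_{ab}=\ell_{ab}\tilde B_{ab}$. The map $T$ is smooth with bounded derivatives, as one sees by writing $\ell$ as a Fourier integral.
\begin{lemma}\label{lem:test}
For fixed $\delta$ and $\alpha$, we have $\|\Psi_\delta\|+\|t\|=O(N)$ and
\[
\|\Psi_\delta\|_1^2\sim6N^2L,\qquad\E[\phi_{h_2}\Psi_\delta]\sim\frac{N^2L}{2\pi}.
\]
\end{lemma}
\begin{proof}
\emph{The pairing.} Given $H$, the covariance of $h_2(G_k)$ and $\Psi_\delta$ is $L+\ell_{k,k+1}$. This equals $2L+o(1)$ when $w_k\neq0$. The last claim now follows from Lemma \ref{lem:zero}.

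For the other claims we may work on $\Omega$, with $\e_0=\delta/10$, since all the quantities have polynomially bounded moments. On $\Omega$,
\begin{equation}\label{eq:riemann}
\Big|\frac1N\sum_a\varphi(e_a)-\int\varphi\varrho\Big|\le N^{\e_0-1}\int_{-3}^3|\varphi'| .
\end{equation}
In particular, $\|\Psi_\delta\|_\lambda^2\le C\sum_{a,b}\ell_{ab}^2=O(N^2)$.

\emph{The gradient.} The first sum in \eqref{eq:grad} contributes at most $CN^{-1}\sum_{a,b}\ell'(e_a-e_b)^2=O(N/\eta)$. For the second sum,
\[
\DD_{ac}\Psi_\delta=2\sum_i\Big(\sum_{b\ne a,c}(\ell_{ab}-\ell_{cb})\tA^i_{ab}\tA^i_{cb}+(L-\ell_{ac})\tA^i_{ac}(\tA^i_{aa}-\tA^i_{cc})\Big).
\]
Therefore
\[
\|\DD_{ac}\Psi_\delta\|_\lambda^2=8\sum_b(\ell_{ab}-\ell_{cb})^2+16(L-\ell_{ac})^2.
\]
The last term contributes $O(N/\eta)$ to \eqref{eq:grad}. Put $q(x,y)=(\ell(x)-\ell(y))/(x-y)$. We obtain
\[
\E\big[|\nabla\Psi_\delta|^2\,\big|\,\lambda\big]=\frac4N\sum_{a,b,c}q(e_a-e_b,e_c-e_b)^2+O(N^{2-\delta}).
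\]
On bounded sets, $|q|+\eta|\nabla q|\le CL/(\eta+|x|+|y|)$. Using \eqref{eq:riemann} in each variable, we see that the right side equals
\[
4N^2\iiint q(x,y)^2\varrho(e)\varrho(e+x)\varrho(e+y)\,dx\,dy\,de+o(N^2).
\]
By Appendix \ref{app:const}, $\iint q^2=2\pi^2L+O(1)$. The complement of any fixed neighborhood of the origin contributes $O(1)$ to this integral. Hence $\|\Psi_\delta\|_1^2\sim8\pi^2N^2L\int\varrho^3=6N^2L$.

\emph{The divergence.} By invariance under sign changes of the eigenvectors, $t(H,B)$ depends only on the diagonal of $\tilde B$. Take $\tilde B$ diagonal. The derivative of $TB$ in a diagonal direction vanishes. Its derivative in the direction $u_au_c^T+u_cu_a^T$ has $(a,c)$ entry $(L-\ell_{ac})(\tilde B_{aa}-\tilde B_{cc})/\lambda_{ac}$. Thus $t=\sqrt N\sum_at_a\tilde B_{aa}$, where
\[
t_a=\frac L2e_a-\frac1N\sum_{c\ne a}\frac{L-\ell(e_a-e_c)}{e_a-e_c}.
\]
We have $\mathrm{p.v.}\int\frac{\varrho(y)}{e-y}\,dy=\frac e2+O((|e|-2)_+^{1/2})$ for $|e|\le3$. So \eqref{eq:riemann} gives
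\[
t_a=\int\ell(u)\,\frac{\varrho(e_a-u)-\varrho(e_a)}u\,du+o(1).
\]
This is bounded, because $\varrho$ is $\frac12$-H\"older and $0\le\ell(u)\le\frac12\log(1+u^{-2})$. Hence $\|t\|=O(N)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:red}}
The mean was computed in Proposition \ref{prop:uv}. Lemmas \ref{lem:exact} and \ref{lem:test} give
\[
\|Y_\delta\|^2\sim\frac{2\pi|M|\cdot6N^2L}{144\pi^2}=(1-\delta)\frac{|M|}{12\pi}N^2\log N .
\]

Fix $\alpha$ and expand $\phi_{|\det|}$ according to \eqref{eq:exp}. By Lemmas \ref{lem:jet} and \ref{lem:zero}, the first term contributes $\E X_N+O(N)$ in $L^2$ to $I(\phi_{|\det|})$. We saw in the proof of Proposition \ref{prop:uv} that $\|h_{\ge4}\|_{(5/4)}<\infty$. So Lemma \ref{lem:dyadic}(a), applied to $(1+\MM)^{5/8}h_{\ge4}$, shows that the third term contributes $O(N)$. By Proposition \ref{prop:uv},
\[
\|X_N-\E X_N-I(\phi_{h_2})\|^2=o(N^2\log N).
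\]

Next, by Lemma \ref{lem:jet},
\begin{align*}
\|I(\phi_{h_2})-Y_\delta\|^2&\le C\Big\|\phi_{h_2}-\frac{(1+\LL)\Psi_\delta}{12\pi}\Big\|_{-1}^2\\
&=C\Big(\|\phi_{h_2}\|_{-1}^2-\frac{\E[\phi_{h_2}\Psi_\delta]}{6\pi}+\frac{\|\Psi_\delta\|_1^2}{144\pi^2}\Big),
\end{align*}
where $C$ does not depend on $\alpha$ or $\delta$. Divide by $N^2\log N$, and let $N\to\infty$ and then $\alpha\to0$. By Proposition \ref{prop:sharp} and Lemma \ref{lem:test}, the upper limit of the last bracket is at most
\[
\frac1{24\pi^2}-\frac{1-\delta}{12\pi^2}+\frac{1-\delta}{24\pi^2}=\frac\delta{24\pi^2}.
\]
Since $X_N$ and $Y_\delta$ do not depend on $\alpha$, this proves Theorem \ref{thm:red}. Letting $\delta\to0$ proves Theorem \ref{thm:main}. \qed

\appendix
\section{Auxiliary lemmas on GOE eigenvalues}\label{app:goe}
\subsection{Known results}
We use the following five facts.
\begin{enumerate}[label=(A\arabic*)]
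\item\label{it:min} The number of $e_a$ in an interval of length $1/N$ has all its moments bounded, uniformly in the interval and in $N$ \cite[Theorem 2]{APSSS}.
\item\label{it:rig} For every $\e_0,D>0$ and large $N$, the following event $\Omega$ has probability at least $1-N^{-D}$ \cite{EYY}:
\[
\max_a|e_a|\le2+N^{-2/3+\e_0},\qquad\sup_e\Big|\#\{a:e_a\le e\}-N\int_{-\infty}^e\varrho\Big|\le N^{\e_0}.
\]
\item\label{it:law} Let $s_N$ and $s_\infty$ be the Stieltjes transforms of $\frac1N\sum\delta_{e_a}$ and of $\varrho$. There is $\eta_*\in(0,1)$ such that, for every $q\ge1$, $|e|\le2$ and $1/N\le y\le\eta_*$,
\[
\E|s_N(e+iy)-s_\infty(e+iy)|^q\le C_q(Ny)^{-q}.
\]
This follows from \cite[Theorem 1.1]{BMP}.
\item\label{it:sine} For $|e|<2$, the correlation functions of the points $N\varrho(e)(e_a-e)$ converge to those of the $\mathrm{Sine}_1$ process. The latter are translation invariant and factorize when two groups of points move apart. The two-point function at distance $s$ is $\frac{\pi^2}6s+O(s^3)$. See \cite[Chapter 7]{Mehta}.
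\item\label{it:ker} There is a kernel $\mathcal K_N$ that reproduces the functions $P(x)e^{-x^2/4}$ with $\deg P\le N$, and satisfies
\[
|\partial_x^l\mathcal K_N(x,y)|\le C_lN^{(l+1)/2}(1+\sqrt N|x-y|)^{-10}
\]
for all $l\ge0$. This is a smooth Hermite projector; see \cite{PX}.
\end{enumerate}

\subsection{Level repulsion}
\begin{lemma}\label{lem:corr}
The $n$-point correlation function of the $\lambda_a$ satisfies
\[
\rho_n(x)\le C_nN^{n/2}\Big(1+\frac{|x_1|}{\sqrt N}\Big)^{-4}\prod_{a<b}\min\big(1,\sqrt N|x_a-x_b|\big).
\]
\end{lemma}
\begin{proof}
The function $\rho_n$ is a mixture, over the other eigenvalues $y$, of the absolute values of
\[
\Phi_y(x)=\prod_{a<b}(x_a-x_b)\prod_a\Big(e^{-x_a^2/4}\prod_c(x_a-y_c)\Big).
\]
In each variable, $\Phi_y$ is reproduced by $\mathcal K_N$. So, on a cube of side $CN^{-1/2}$ around $x$, its derivatives of order $l$ are at most
\[
C_lN^{l/2}\int|\Phi_y(x')|\prod_aN^{1/2}\big(1+\sqrt N|x_a-x_a'|\big)^{-10}dx' .
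\]
The function $\Phi_y$ vanishes on the hyperplanes $x_a=x_b$. Divide it successively by $x_a-x_b$, for all pairs with $|x_a-x_b|\le N^{-1/2}$. By Hadamard's lemma, each division costs one derivative. This produces the last product in the statement.

Now integrate in $y$. It remains to bound the integral of $\rho_n$ over a cube of side $N^{-1/2}$ centered at $x'$. By \ref{it:min}, Cauchy--Schwarz and the Gaussian tail of $\max_a|e_a|$, this integral is at most $C_n(1+|x_1'|/\sqrt N)^{-4}$.
\end{proof}

\begin{corollary}\label{cor:mom}
Let $\mathcal J$ be an interval, possibly unbounded, and put $|\mathcal J|_1=\min(1,|\mathcal J|)$. For $\e\le N^{-1/2}$ and $0\le s<5$,
\[
\E\#\{k:e_k\in\mathcal J,\ r_k\le\e\}\le CN^2\e^2|\mathcal J|_1,\qquad
\E\sum_{k:\,e_k\in\mathcal J}\Lambda_k^s\le C_sN^{1+s/2}|\mathcal J|_1 .
\]
With the notation of Lemma \ref{lem:stokes}, we have $\E\gamma^{-1}<\infty$, and $\E[\Sigma\gamma^\tau]\le C_\tau N^3$ for every $\tau>0$.
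\end{corollary}
\begin{proof}
Measure distances in units of $N^{-1/2}$. The first bound is the case $n=2$ of Lemma \ref{lem:corr}, and it implies $\E\gamma^{-1}<\infty$.

Let $t_k$ be the least diameter of a triple of eigenvalues containing $\lambda_k,\lambda_{k+1}$. Let $\mathcal M_k=\sum_c(1+\lambda_{kc}^2)^{-1}$. Then $\Lambda_k^2\le CN(1+t_k^{-2})\mathcal M_k$. With sums over $e_k\in\mathcal J$, Lemma \ref{lem:corr} gives
\[
\E\sum\one_{t_k\le t}\le Ct^5N|\mathcal J|_1\quad(t\le1),\qquad\E\sum\mathcal M_k^q\le C_qN|\mathcal J|_1\quad(q\ge1).
\]
H\"older's inequality gives the second bound.

For the last bound, Cauchy--Schwarz shows that $\Sigma$ is at most $CN^2$ times a sum, over $k$ with $r=r_k\le1$, of the terms
\[
r^{-2},\qquad\sum_cr^{-2}d_{kc}^{-2},\qquad\sum_{c\ne c'}d_{kc}^{-2}(d_{kc'}+2r)^{-2}.
\]
Lemma \ref{lem:corr} supplies the factor $r$ for the first term and $r\min(1,d_{kc})$ for the second. For the third it also supplies $\min(1,d_{kc'}+2r)^2$. Moreover, $\gamma^\tau\le Cr^{\tau/2}\min(1,d_{kc})^{\tau/2}$. All the integrals converge, and the position of $\lambda_k$ gives a factor $N$.
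\end{proof}

\subsection{A lower bound for eigenvalue counts}
\begin{lemma}\label{lem:count}
Let $\cC$ be a cell of length $\eta$, within distance $\eta/2$ of $[-2,2]$. For every $s>0$,
\[
\E[n_\cC^{-s}\one_{n_\cC\ge1}]\le C_s(N\eta\varrho_\cC)^{-s}.
\]
\end{lemma}
\begin{proof}
Choose $e$ with $[e-\frac\eta4,e+\frac\eta4]\subset3\cC\cap[-2,2]$. Then $\operatorname{Im}s_\infty(e+iy)\asymp\varrho_\cC$ for $0<y\le\eta$. For $K\ge1$,
\[
\operatorname{Im}s_N(e+i\eta/K)\le\frac{Kn_\cC}{N\eta}+\frac{17}K\operatorname{Im}s_N(e+i\eta).
\]
Fix $K$ large. If $N\eta\le K$, the claim is trivial. Otherwise, \ref{it:law} shows that $n_\cC\ge cN\eta\varrho_\cC$ outside an event of probability $C_s(N\eta\varrho_\cC)^{-s}$.
\end{proof}

\subsection{A Hardy inequality}
\begin{lemma}\label{lem:hardy}
We have $\E[F^2/\gamma]\le CN^{5/2}\|F\|_1^2$. Consequently, $\|\psi\|_{-1}^2\le CN^{5/2}\E[\psi^2\gamma]$.
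\end{lemma}
\begin{proof}
Let $\Phi=\sum_{a<c}\lambda_{ca}$, which is linear in the ordered eigenvalues. Then $|\nabla\Phi|\le N^{3/2}$ and
\[
\Delta\Phi=\langle\nabla\log\cV,\nabla\Phi\rangle=4\sum_{a<c}\frac{c-a}{\lambda_{ca}}\ge\frac2{\min_kr_k}.
\]
The density vanishes where two eigenvalues coincide. So integration by parts gives
\[
\E[F^2\Delta\Phi]=\E[F^2\langle H,\nabla\Phi\rangle]-2\,\E[F\langle\nabla F,\nabla\Phi\rangle].
\]
We conclude by the Gaussian inequality $\E[F^2|H|^2]\le CN^2\|F\|_1^2$. The second claim follows by duality.
\end{proof}

\section{The constants}\label{app:const}
Let $G$ be a standard Gaussian $2\times2$ matrix. Conditioning on one row gives $\E|\det G|=\sqrt{\pi/2}\,\sqrt{2/\pi}=1$. The function $|\det G|$ is even and $O(2)\times O(2)$-invariant, so its second Hermite component is a multiple of $|G|^2-4$. By homogeneity, $\E[|\det G|(|G|^2-4)]=2$, while $\E(|G|^2-4)^2=8$. This proves \eqref{eq:exp}.

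We also used the elementary integrals
\[
\int\varrho^3=\frac3{4\pi^2},\qquad
\int_0^\infty\frac{\log^2t}{(1-t)^2}\,dt=\frac{2\pi^2}3,\qquad
\int_0^\infty\frac{\log^2t}{(1+t)^2}\,dt=\frac{\pi^2}3 .
\]
Finally, with $\eta=N^{\delta-1}$, the Fourier transform of $\ell$ is $\hat\ell(t)=\pi(e^{-\eta|t|}-e^{-|t|})/|t|$. By Plancherel's formula,
\[
\iint\frac{(\ell(x)-\ell(y))^2}{(x-y)^2}\,dx\,dy=\int|t|\,\hat\ell(t)^2\,dt=2\pi^2\log\frac{(1+\eta)^2}{4\eta}.
\]

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, Matrix regularizing effects of Gaussian perturbations, \emph{Commun. Contemp. Math.} 19 (2017); arXiv:1509.01799.
\bibitem{Arc} M. A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994).
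\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem{Berry} M. V. Berry, Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature, \emph{J. Phys. A} 35 (2002).
\bibitem{BW} M. V. Berry and M. Wilkinson, Diabolical points in the spectra of triangles, \emph{Proc. Roy. Soc. London A} 392 (1984).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{BY} P. Bourgade and H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{BKL} P. Breiding, K. Kozhasov and A. Lerario, On the geometry of the set of symmetric matrices with repeated eigenvalues, \emph{Arnold Math. J.} 4 (2018).
\bibitem{BKL2} P. Breiding, K. Kozhasov and A. Lerario, Random spectrahedra, \emph{SIAM J. Optim.} 29 (2019).
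\bibitem{Chiral} Density of zero-energy conical intersections in chiral random-matrix fields, preprint, arXiv:2612.09462.
\bibitem{DPP} L. Dieci, A. Papini and A. Pugliese, Decompositions and coalescing eigenvalues of symmetric definite pencils depending on parameters, arXiv:2103.10487.
\bibitem{EYY} L. Erd\H os, H.-T. Yau and J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, \emph{Adv. Math.} 229 (2012).
\bibitem{GW} O. Gat and M. Wilkinson, Correlations of quantum curvature and variance of Chern numbers, arXiv:2012.03884.
\bibitem{GJ} P. Gon\c calves and M. Jara, Nonlinear fluctuations of weakly asymmetric interacting particle systems, \emph{Arch. Ration. Mech. Anal.} 212 (2014).
\bibitem{KL} M. Kratz and J. R. Le\'on, Central limit theorems for level functionals of stationary Gaussian processes and fields, \emph{J. Theoret. Probab.} 14 (2001).
\bibitem{Mehta} M. L. Mehta, \emph{Random matrices}, 3rd ed., Elsevier, 2004.
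\bibitem{vNW} J. von Neumann and E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, \emph{Phys. Z.} 30 (1929).
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.
\bibitem{PX} P. Petrushev and Y. Xu, Decomposition of spaces of distributions induced by Hermite expansions, \emph{J. Fourier Anal. Appl.} 14 (2008).
\bibitem{SSV} R. Sanyal, B. Sturmfels and C. Vinzant, The entropic discriminant, \emph{Adv. Math.} 244 (2013).
\bibitem{ST} M. Stecconi and A. P. Todino, New chaos decomposition of Gaussian nodal volumes, arXiv:2505.22350.
\bibitem{SWG} O. Swartzberg, M. Wilkinson and O. Gat, Universal Chern number statistics in random matrix fields, arXiv:2207.14073.
\bibitem{WW} P. N. Walker and M. Wilkinson, Universal fluctuations of Chern integers, \emph{Phys. Rev. Lett.} 74 (1995).
\bibitem{Wig} I. Wigman, Fluctuations of the nodal length of random spherical harmonics, \emph{Comm. Math. Phys.} 298 (2010).
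\bibitem{WA} M. Wilkinson and E. J. Austin, Densities of degeneracies and near-degeneracies, \emph{Phys. Rev. A} 47 (1993).
\end{thebibliography}
\end{document}
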